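\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bK}{{\bar K}}
\newcommand{\p}{\mathfrak p}
\newcommand{\pbar}{{\overline{\mathfrak p}}}
\newcommand{\PP}{\mathfrak P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frob}{Fr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[The elliptic curve attached to a threefold]{The elliptic curve attached to an abelian threefold with imaginary multiplication: a proof by twisting}
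\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e and Goodman showed that the determinant of the Galois representation of an abelian threefold with imaginary multiplication of signature $(2,1)$ comes, up to a Tate twist, from a CM elliptic curve over the same number field. We give a short proof from textbook facts, in which the curve is a twist by an explicit cocycle of roots of unity. We then show that their hypothesis on the number field always holds, and we determine when a Galois stability hypothesis implicit in their argument is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: introduction}

Fix a number field $K$, a quadratic field $M$, and an abelian threefold $A$ over $K$. Put $L=KM$, and suppose given a unital algebra embedding
$$
\iota\colon M\hookrightarrow \End^0(A_L)
$$
of signature $(2,1)$: the two embeddings of $M$ into $\bK$ occur in the tangent space $\Lie(A_\bK)$ with multiplicities $2$ and $1$. We identify $M$ with a subfield of $\bK$ through the first of them, and we regard $\bK$ as a subfield of $\C$. Each embedding occurs three times in $H_1(A(\C),\Q)\otimes\C\simeq \Lie(A_\C)\oplus\overline{\Lie(A_\C)}$, whereas a real embedding would occur an even number of times. Thus $M$ is imaginary. Let $\OO$ be its ring of integers and $h_M$ its class number.

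Let $\lambda$ be a prime of $M$ over a rational prime $\ell$, and put $M_\ell=M\otimes\Q_\ell$. There are two $\Q_\ell$-algebra maps $M_\ell\to M_\lambda$, the natural one and its composite with the conjugation of $M$. If $X$ is an abelian variety over $L$ on which $M$ acts up to isogeny, then extending the scalars of $V_\ell(X)$ along these maps gives $M_\lambda[G_L]$-modules, denoted by $V_\lambda(X)$ and $\overline V_\lambda(X)$ respectively.

\textbf{Main result.} Our purpose is to give a simple proof of the following theorem of Fit\'e and Goodman \cite[Theorem 1.1]{FG}.

\begin{theorem}\label{theorem: main}
If $K\neq L$, assume that:
\begin{enumerate}[(a)]
\item some embedding $\sigma\colon K\hookrightarrow\C$ satisfies $\sigma(K)\subseteq\R$ or $j(\OO)\in\sigma(K)$;
\item the subfield $\iota(M)$ of $\End^0(A_L)$ is stable under $\Gal(L/K)$.
\end{enumerate}
Then there is an elliptic curve $E$ over $K$, with potential complex multiplication by $M$, for which the following isomorphisms of $M_\lambda[G_K]$-modules hold for all $\lambda$.
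\begin{enumerate}[i)]
\item If $K=L$, then $\big(\wedge^3V_\lambda(A)\oplus\wedge^3\overline V_\lambda(A)\big)(-1)\simeq V_\ell(E)\otimes_{\Q_\ell}M_\lambda$.
\item If $K\neq L$, then $\Ind^K_L\big(\wedge^3V_\lambda(A_L)\big)(-1)\simeq V_\ell(E)\otimes_{\Q_\ell}M_\lambda$.
\end{enumerate}
With or without (a) and (b), the class number $h_M$ divides $[L:M]$.
\end{theorem}

Hypothesis (b) does not appear in the statement in \cite{FG}, but the proof there uses it when $\Gal(L/K)$ is made to act on $M$ (after Assumption 4.1, and in Lemma~4.2). It cannot simply be omitted. The next theorem, which is not needed for the first, shows that our argument proves the statement printed in \cite{FG} in every case in which that statement is true.

\begin{theorem}\label{theorem: hypotheses}
Suppose that $K\neq L$, and assume neither (a) nor (b).
\begin{enumerate}[i)]
\item Hypothesis (a) holds.
\item A curve $E$ as in Theorem \ref{theorem: main} exists if and only if $\Ind^K_L\big(\wedge^3V_\lambda(A_L)\big)(-1)$ has the cyclotomic character as its determinant for some $\lambda$.
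\item Such a curve always exists if $M\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$. For each of these two fields there is a pair $(A,\iota)$, with $K=\Q$, for which it does not.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{theorem: main} has three steps. A tangent space computation shows that, at almost every prime $\PP$ of $L$ of degree one, Frobenius acts on $\wedge^3V_\lambda(A_L)(-1)$ by a generator of the ideal $\PP\cap\OO$. The same holds for any elliptic curve $E_0$ with endomorphism ring $\OO$, so the two characters differ by a character $\varepsilon$ with values in $\OO^\times=\Aut(E_0)$, and we twist $E_0$ by $\varepsilon$. When $K\neq L$, the determinant of a semilinear map shows that $\varepsilon$ extends to a cocycle of $G_K$, so the twist can be made over $K$.

In \cite{FG}, the determinant is first recognised as an algebraic Hecke character by Hodge--Tate theory, following \cite{Fit24}, and the curve over $L$ comes from Casselman's theorem. The recent preprint \cite{FP26} obtains its curves from the same theorem. The passage to $K$ in \cite{FG} rests on a descent criterion for CM abelian varieties, which is verified through Milne's theorem on restriction of scalars and a study of Euler factors at inert primes. Faltings' semisimplicity theorem is also invoked. None of these is used in our proof of Theorem \ref{theorem: main}, and neither is the id\`elic main theorem of complex multiplication.

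Several of our ingredients have precedents. Lemma \ref{lemma: frobenius} is a determinant version of the Shimura--Taniyama formula, and its proof adapts their tangent space method (see \cite[\S13]{Shi98} and \cite[\S2]{Mil07}). Larson and Vaintrob \cite{LV14} proved in much greater generality, using $p$-adic Hodge theory, that the signature determines the determinant up to roots of unity and constrains the ground field. Changing the character of a CM elliptic curve by twisting is classical; see Gross \cite{Gro80}, who also treats descent to $\Q(j)$. The expectation that $L$ contains the Hilbert class field of $M$ is recorded in \cite[\S1]{FG}, following a suggestion of Shnidman. Finally, Lemma \ref{lemma: sign} is the counterpart of \cite[Lemma 4.4]{FG}.

\textbf{Applications.} The corollaries in \cite{FG} concern threefolds for which $\End^0(A_\bK)$ is a field. Its degree divides $6$, so $\iota(M)$ is its only quadratic subfield and (b) holds. Those corollaries are therefore unaffected by our counterexamples. By Theorem \ref{theorem: hypotheses}, the hypothesis on $K$ may be deleted from \cite[Corollary 5.2]{FG}.

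\textbf{Outline of the article.} In \S\ref{section: preliminaries} we list the facts that we assume and compute the determinant of Frobenius. The two cases of Theorem \ref{theorem: main} are proved in \S\ref{section: case i} and \S\ref{section: case ii}. Theorem \ref{theorem: hypotheses} is proved in \S\ref{section: hypotheses}.

\textbf{Notation and terminology.} We write $G_K=\Gal(\bK/K)$, $\chi_\ell$ for the $\ell$-adic cyclotomic character, $V(-1)$ for $V\otimes\chi_\ell^{-1}$, and $\Ind^K_L$ for induction from $G_L$ to $G_K$. Frobenius elements are arithmetic. A prime has degree one if its residue field has prime order, and ``almost all'' means all but finitely many. An abelian variety $X$ over $L$ has \emph{multiplication by $M$} if it is equipped with a unital embedding $M\hookrightarrow\End^0(X)$, which we treat as an inclusion. Its signature is $(r,r')$ if each $\alpha\in M$ has characteristic polynomial $(T-\alpha)^r(T-\overline\alpha)^{r'}$ on $\Lie(X)$.

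\section{Preliminaries}\label{section: preliminaries}

The proof of Theorem \ref{theorem: main} uses the following standard facts.

\begin{enumerate}[(F1)]
\item On the Tate module $V_\ell$ of an abelian variety, with $\ell$ different from the characteristic, an endomorphism $\phi$ has determinant $\deg\phi$, and its characteristic polynomial lies in $\Z[T]$ and is independent of $\ell$. By the Weil pairing, the Galois action has determinant $\chi_\ell^g$, where $g$ is the dimension \cite[\S\S19--20]{Mum}.

\item In characteristic $p$, an isogeny $\phi$ with $\dim\ker(d\phi)=r$ has degree divisible by $p^r$. Indeed, the kernel of Frobenius on $\ker\phi$ is a subgroup scheme of height one with Lie algebra $\ker(d\phi)$, so it has order $p^r$ \cite[\S14]{Mum}.

\item (Chebotaryov.) In the absolute Galois group of a number field, the Frobenius elements at the primes of degree one outside any finite set are dense.

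\item The number $j(\OO)$ is real, and $H=M(j(\OO))$ is the Hilbert class field of $M$. In particular $[H:M]=h_M$, and principal primes of $M$ split completely in $H$. If $E_0$ is an elliptic curve over $L$ with invariant $j(\OO)$, then $\End(E_0)\simeq\OO$ \cite[Chapter II, \S\S1--4]{Sil94}. We normalise this isomorphism to have signature $(1,0)$.

\item (Twisting.) Let $E_0$ be an elliptic curve over $K$ and $c\colon G_K\to\Aut(E_{0,\bK})$ a continuous cocycle. There are an elliptic curve $E$ over $K$ and an isomorphism $E_\bK\simeq E_{0,\bK}$ that carries the action of each $t\in G_K$ on $E(\bK)$ to $c(t)\circ t$ \cite[Chapter X, \S2 and \S5]{Sil09}.
\end{enumerate}

Let $X$ be an abelian variety over $L$ of dimension $g$, with multiplication by $M$ of signature $(r,r')$. The $M_\ell$-module $V_\ell(X)=H_1(X(\C),\Q)\otimes\Q_\ell$ is free of rank $g$. Let
$$
\delta_{X,\ell}\colon G_L\to M_\ell^\times
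$$
be the determinant over $M_\ell$ of the Galois action. Since $M\otimes_\Q M_\lambda\simeq M_\lambda\times M_\lambda$, there is a decomposition
\begin{equation}\label{equation: eigenspaces}
V_\ell(X)\otimes_{\Q_\ell}M_\lambda= V_\lambda(X)\oplus\overline V_\lambda(X)
\end{equation}
into the two eigenspaces of $M$. Their determinants are the images in $M_\lambda^\times$ of $\delta_{X,\ell}$ and of its conjugate.

\begin{lemma}\label{lemma: frobenius}
Let $\PP$ be a prime of $L$ of good reduction for $X$, lying over the prime $\p$ of $M$ and the rational prime $p$.
\begin{enumerate}[i)]
\item The characteristic polynomial $P$ of $\Frob_\PP$ on the $M_\ell$-module $V_\ell(X)$ lies in $\OO[T]$ and is independent of $\ell\neq p$. In particular, $\delta_X(\PP):=\delta_{X,\ell}(\Frob_\PP)$ is an element of $\OO$ independent of $\ell\neq p$.
\item For almost all $\PP$ of degree one, $\delta_X(\PP)$ generates the ideal $\p^r\,\pbar^{\,r'}$.
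\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde X$ be the reduction of $X$ at $\PP$. Then $M$ acts on $\tilde X$ up to isogeny, and $\Frob_\PP$ acts on $V_\ell(X)=V_\ell(\tilde X)$ as the Frobenius endomorphism $\pi$.

i) For $\alpha\in M$ and $k\geq1$, the number $\Tr_{M_\ell/\Q_\ell}(\alpha\Tr_{M_\ell}\pi^k)=\Tr_{\Q_\ell}(\alpha\pi^k)$ is rational and independent of $\ell$ by (F1). The trace form of $M$ is nondegenerate, so the traces $\Tr_{M_\ell}\pi^k$, and with them the coefficients of $P$, lie in $M$ and are independent of $\ell$. The coefficients are integral because $P\overline P\in\Z[T]$ is the characteristic polynomial of $\pi$.

ii) Fix $n\geq1$ with $n\OO\subseteq\End(X)$, and let $\PP$ have degree one with $p\nmid n\disc(M)$. Then $p\OO=\p\pbar$ with $\p\neq\pbar$. Choose $e\in n\pbar$ with $e\equiv1\bmod\p^g$, and consider
$$
\phi=(1-e)+e\pi\in\End(\tilde X).
$$
Write $\delta=\delta_X(\PP)$. The determinant of $\phi$ over $M_\ell$ is $\Delta=\sum_{k=0}^g a_ke^k(1-e)^{g-k}$, where $a_0=1,a_1,\dots,a_g=\delta$ are, up to sign, the coefficients of $P$. Hence
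$$
\Delta\in\OO,\qquad \Delta\equiv\delta\bmod\p^g,\qquad \Delta\equiv1\bmod\pbar .
$$
In particular, $\phi$ is an isogeny, of degree $\Nm_{M/\Q}(\Delta)$.

On $\Lie(\tilde X)$, the endomorphism $\pi$ acts as zero, and $e$ acts as an idempotent because $e^2-e\in pn\OO$. This idempotent has rank $r$, since its characteristic polynomial is
$$
(T-e)^r(T-\overline e)^{r'}\equiv(T-1)^r\,T^{r'}\bmod\PP .
$$
Thus $\ker(d\phi)$ has dimension $r$, and $p^r$ divides $\Nm_{M/\Q}(\Delta)$ by (F2). As $\Delta$ is prime to $\pbar$, the ideal $\p^r$ divides $\Delta$, and so it divides $\delta$. The same argument with $\overline e$ in place of $e$ shows that $\pbar^{\,r'}$ divides $\delta$. Since $\Nm_{M/\Q}(\delta)=\deg\pi=p^{r+r'}$, there is no other factor.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}: case $i)$}\label{section: case i}

We abbreviate $\delta_{X_L,\ell}$ to $\delta_{X,\ell}$ when $X$ is defined over $K$, and we put
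$$
\psi_\ell=\delta_{A,\ell}\,\chi_\ell^{-1}\colon G_L\to M_\ell^\times .
$$
The following proposition holds whether or not $K=L$, and uses neither (a) nor (b).

\begin{proposition}\label{proposition: epsilon}
The field $L$ contains $H$, and so $h_M$ divides $[L:M]$. For every elliptic curve $E_0$ over $L$ with invariant $j(\OO)$, there is a continuous character $\varepsilon\colon G_L\to\OO^\times$ such that $\psi_\ell=\varepsilon\,\delta_{E_0,\ell}$ for all $\ell$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: frobenius}, for almost all $\PP$ of degree one, the element $\psi_\ell(\Frob_\PP)=\delta_A(\PP)/p$ generates $\p^2\pbar/\p\pbar=\p$. So $\p$ is principal, and $\Frob_\PP$ acts trivially on $H$. By (F3), so does all of $G_L$.

By the same lemma, $\delta_{E_0}(\PP)$ also generates $\p$ for almost all such $\PP$. The continuous character $\varepsilon_\ell=\psi_\ell\,\delta_{E_0,\ell}^{-1}$ therefore sends $\Frob_\PP$ to an element of $\OO^\times$ that is independent of $\ell\neq p$. As $\OO^\times$ is finite, (F3) shows first that each $\varepsilon_\ell$ takes all its values in $\OO^\times$, and then that any two of these characters are equal.
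\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main} when $K=L$]
Since $j(\OO)\in K$, there is an elliptic curve $E_0$ over $K$ with this invariant. The group $G_K$ acts trivially on $\Aut(E_{0,\bK})=\OO^\times$, so $\varepsilon$ is a cocycle. The twist $E$ of $E_0$ by $\varepsilon$ has $\delta_{E,\ell}=\varepsilon\,\delta_{E_0,\ell}=\psi_\ell$ for all $\ell$. Hence $V_\lambda(E)\simeq\wedge^3V_\lambda(A)(-1)$ and $\overline V_\lambda(E)\simeq\wedge^3\overline V_\lambda(A)(-1)$, and \eqref{equation: eigenspaces} for $E$ is the required isomorphism.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}: case $ii)$}\label{section: case ii}

From now on, $K\neq L$.

\begin{lemma}\label{lemma: sign}
Let $X$ be an abelian variety over $K$ of odd dimension $g$. Suppose that $X_L$ has multiplication by $M$, and that the image of $M$ in $\End^0(X_L)$ is stable under $\Gal(L/K)$. Then every $s\in G_K\setminus G_L$ acts on this image by $\alpha\mapsto\overline\alpha$, and
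$$
\delta_{X,\ell}(s^2)=-\chi_\ell(s)^g\in\Nm_{M_\ell/\Q_\ell}(M_\ell^\times).
$$
\end{lemma}

\begin{proof}
Let $\omega\in M^\times$ satisfy $\overline\omega=-\omega$. Its trace on $\Lie(X_L)$ is $(r-r')\omega$, which is not in $K$ because $r-r'$ is odd. So $\omega$ is not defined over $K$, and $s$ acts nontrivially on the image of $M$.

It follows that, in an $M_\ell$-basis of $V_\ell(X)$, the element $s$ acts by $v\mapsto S\overline v$ for some invertible matrix $S$. The map $v\mapsto\overline v$ has determinant $(-1)^g=-1$ over $\Q_\ell$, so (F1) gives $\chi_\ell(s)^g=-\Nm_{M_\ell/\Q_\ell}(\det S)$. On the other hand, $s^2$ has matrix $S\overline S$, whose determinant is $\Nm_{M_\ell/\Q_\ell}(\det S)$.
\end{proof}

Let $E_0$ be an elliptic curve over $K$ with invariant $j(\OO)$, if there is one, and let $\varepsilon$ be the character that Proposition \ref{proposition: epsilon} attaches to $E_{0,L}$. Lemma \ref{lemma: sign} applies to $E_0$ and to its twists, since their endomorphism algebra over $L$ is $M$. From $\delta_{A,\ell}=\varepsilon\,\delta_{E_0,\ell}\,\chi_\ell$ we obtain
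\begin{equation}\label{equation: squares}
\delta_{A,\ell}(s^2)=-\varepsilon(s^2)\,\chi_\ell(s)^3\qquad\text{for all } s\in G_K\setminus G_L .
\end{equation}

\begin{lemma}\label{lemma: cocycle}
If $\varepsilon(s^2)=1$ for all $s\in G_K\setminus G_L$, then some twist $E$ of $E_0$ over $K$ satisfies part ii) of Theorem \ref{theorem: main} for all $\lambda$.
\end{lemma}

\begin{proof}
Fix $s\in G_K\setminus G_L$. For $t\in G_L$, applying $\varepsilon$ to $(ts)^2=t\cdot sts^{-1}\cdot s^2$ gives $\varepsilon(sts^{-1})=\varepsilon(t)^{-1}=\overline{\varepsilon(t)}$. Define a continuous map $c\colon G_K\to\OO^\times$ by
$$
c(t)=c(ts)=\varepsilon(t)\qquad(t\in G_L).
$$
Since $\varepsilon(s^2)=1$, we have $c(ts^a)=\varepsilon(t)$ for every $a\geq0$. So, for $t,u\in G_L$ and $a,b\in\{0,1\}$,
$$
c(ts^a\cdot us^b)=\varepsilon(t)\,\varepsilon(s^aus^{-a})=c(ts^a)\cdot{}^{ts^a}c(us^b),
$$
because $G_L$ acts trivially on $\Aut(E_{0,\bK})=\OO^\times$ and $s$ acts by $\alpha\mapsto\overline\alpha$. Thus $c$ is a cocycle.

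The twist $E$ of $E_0$ by $c$ has $\delta_{E,\ell}=\psi_\ell$, so that $V_\lambda(E_L)\simeq\wedge^3V_\lambda(A_L)(-1)$. Since $s$ conjugates the action of $M$ on $E_L$, it exchanges the two eigenspaces in \eqref{equation: eigenspaces}. Therefore
$$
V_\ell(E)\otimes_{\Q_\ell}M_\lambda\simeq\Ind^K_LV_\lambda(E_L)\simeq\Ind^K_L\big(\wedge^3V_\lambda(A_L)\big)(-1),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main} when $K\neq L$]
Choose the inclusion $\bK\subseteq\C$ to extend the embedding $\sigma$ of (a). Then $j(\OO)\in K$: either this is assumed, or $K\subseteq\R$, and then $j(\OO)\in L\cap\R=K$ by Proposition \ref{proposition: epsilon}. So $E_0$ exists. By (b), Lemma \ref{lemma: sign} applies to $A$ and gives $\delta_{A,\ell}(s^2)=-\chi_\ell(s)^3$ for all $s\in G_K\setminus G_L$. Comparing with \eqref{equation: squares}, we find $\varepsilon(s^2)=1$, and Lemma \ref{lemma: cocycle} concludes the proof.
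\end{proof}

\section{The hypotheses in case $ii)$}\label{section: hypotheses}

In this section we prove Theorem \ref{theorem: hypotheses}, so we assume neither (a) nor (b).

\subsection*{The field of definition} We need one more classical fact \cite[Theorem 6.1 and Lemma 9.3]{Cox}. The extension $H/\Q$ is Galois, and complex conjugation $\tau$ acts on $\Gal(H/M)$ by inversion. Moreover, an element of $\Gal(H/M)$ is a square if and only if it fixes $\sqrt{\ell^*}$ for every odd prime $\ell\mid\disc(M)$, where $\ell^*=(-1)^{(\ell-1)/2}\ell$.

\begin{proposition}\label{proposition: j}
The field $K$ contains a conjugate of $j(\OO)$. Hence (a) holds.
\end{proposition}

\begin{proof}
Fix $s\in G_K\setminus G_L$. Among the abelian varieties over $K$ of odd dimension that have multiplication by $M$ over $L$, such as $A$, let $X$ have the least dimension. We claim that the image of $M$ in $\End^0(X_L)$ is Galois stable. Let $x\in\End(X_L)$ be a nonzero element of this image with $x^2\in\Z_{<0}$. Put $y={}^sx$ and $u=x+y\in\End(X)$. As $x^2=y^2$, we have $xu=uy$. The traces of $x$ and $y$ on $\Lie(X_L)$ are nonzero and opposite, so $u$ is not an isogeny. Also, $x$ preserves $u(X)$. If $u$ were nonzero, then $u(X)$ and $X/u(X)$ would be abelian varieties over $K$ of smaller dimension, with multiplication by $M$ over $L$, and one of them would have odd dimension. Hence $y=-x$, which proves the claim.

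Let $\ell$ be an odd prime dividing $\disc(M)$. By Lemma \ref{lemma: sign} for $X$, an odd power of the unit $\chi_\ell(s\tau)=-\chi_\ell(s)$ is a norm from the ramified extension $M_\ell/\Q_\ell$. So $\chi_\ell(s\tau)$ is a square modulo $\ell$, which means that $s\tau$ fixes $\sqrt{\ell^*}$. Since $s\tau$ also fixes $M$, it restricts on $H$ to $\gamma^2$ for some $\gamma\in\Gal(H/M)$. Thus $s$ acts on $H$ as $\gamma^2\tau=\gamma\tau\gamma^{-1}$, and so it fixes $\gamma(j(\OO))$. This number lies in $L$ by Proposition \ref{proposition: epsilon}, and therefore in $K$.
\end{proof}

\subsection*{Galois stability} Choose the inclusion $\bK\subseteq\C$ so that $j(\OO)\in K$, and take $E_0$ and $\varepsilon$ as in \S\ref{section: case ii}.

\begin{proposition}\label{proposition: square}
For every $s\in G_K\setminus G_L$, the unit $\varepsilon(s^2)$ is a square in $\OO^\times$.
\end{proposition}

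\begin{proof}
Fix $\ell$. By (F3), we may assume that $s$ is a Frobenius element at a prime of $K$ of degree one and of good reduction for $A$, lying over some $p\nmid\ell\disc(M)$. Then $s^2$ is a Frobenius element at the prime of $L$ above it, so its characteristic polynomial $P$ on the $M_\ell$-module $V_\ell(A)$ lies in $\OO[T]$. By Weil's theorem and the Weil pairing \cite[\S\S20--21]{Mum}, the characteristic polynomial of $s$ over $\Q_\ell$ has roots of absolute value $\sqrt p$, and equals $T^3q(T+p/T)$ for a monic cubic $q\in\Z[T]$. Removing from $q$ the largest power of $T$ that divides it, we write this characteristic polynomial as
$$
(T^2+p)^{3-m}f(T),\qquad f(T)=T^m\,h(T+p/T),\qquad h\in\Z[T],\quad h(0)\neq0 .
$$
The squares of its roots are the roots of $P\overline P$. Hence $P=(T+p)^{3-m}\prod_{i=1}^m(T-\beta_i)$, where the $\beta_i$ and the $\overline\beta_i=p^2/\beta_i$ are together the squares of the roots of $f$. The element $z=\prod_i(\beta_i+p)$ of $M$ satisfies
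$$
z\overline z=f(\sqrt{-p})\,f(-\sqrt{-p})=p^m\,h(0)^2,\qquad z/\overline z=p^{-m}\prod_i\beta_i .
$$
Multiplying these gives $\prod_i\beta_i=(z/h(0))^2$. By \eqref{equation: squares},
$$
\varepsilon(s^2)=(-p)^{-3}\,\delta_{A,\ell}(s^2)=(-p)^{-m}\,(z/h(0))^2 .
$$
The left-hand side is a unit and $p$ is unramified in $M$, so $m$ is even. Thus $\varepsilon(s^2)$ is a square in $M$, and hence in $\OO^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: hypotheses}]
Part i) is Proposition \ref{proposition: j}. The condition in part ii) is necessary by (F1). Conversely, any $s\in G_K\setminus G_L$ acts on $\Ind^K_L\big(\wedge^3V_\lambda(A_L)\big)(-1)$, in a suitable basis, by the image over $M_\lambda$ of the matrix
$$
\begin{pmatrix}0&\psi_\ell(s^2)\\1&0\end{pmatrix}.
$$
By \eqref{equation: squares}, its determinant is $\varepsilon(s^2)\chi_\ell(s)$. The condition therefore forces $\varepsilon(s^2)=1$, and Lemma \ref{lemma: cocycle} applies.

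If $M\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$, then $\OO^\times=\{\pm1\}$. So $\varepsilon(s^2)=1$ by Proposition \ref{proposition: square}, and Lemma \ref{lemma: cocycle} applies again. The last assertion of part iii) is shown by the following example.
\end{proof}

\begin{example}
Let $K=\Q$, and let $(M,N)$ be $(\Q(\sqrt{-1}),16)$ or $(\Q(\sqrt{-3}),13)$. The Jacobian $B=J_1(N)$ is the abelian surface attached to a weight two newform with coefficient field $M$, whose nebentypus has order $4$ or $6$ respectively. Hence $M\subseteq\End^0(B)$, and $G_\Q$ acts on $V_\ell(B)$ with determinant $\eta\chi_\ell$ over $M_\ell$, where $\eta\colon G_\Q\to\OO^\times$ has order $4$ or $6$ \cite[\S2 and \S4]{Rib77}. The signature of $B$ is $(1,1)$, because $M$ acts on the $\Q$-vector space $\Lie(B)$.

Let $E_0$ be $y^2=x^3+x$ or $y^2=x^3+1$ respectively, and let $M$ act diagonally on the base change to $M$ of $A=B\times E_0$. The signature is $(2,1)$, and all the hypotheses printed in \cite[Theorem 1.1]{FG} are satisfied. However, $\psi_\ell=\eta\,\delta_{E_0,\ell}$ on $G_M$, so that
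$$
\Ind^\Q_M\big(\wedge^3V_\lambda(A_M)\big)(-1)\simeq\eta\otimes\big(V_\ell(E_0)\otimes_{\Q_\ell}M_\lambda\big).
$$
This module has determinant $\eta^2\chi_\ell\neq\chi_\ell$, so it does not come from an elliptic curve over $\Q$. Hypothesis (b) fails because $\Gal(M/\Q)$ fixes the action of $M$ on $B$ and conjugates its action on $E_0$.
\end{example}

\end{document}
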